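\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bj}{\mathbf j}

\title[A diffeomorphism between two toric Fano fourfolds]{An explicit diffeomorphism between two smooth toric Fano fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14M25; Secondary 57S12, 57R19, 14J45}
\keywords{cohomological rigidity, smooth toric Fano fourfolds, homogeneous coordinates, quaternions}

\begin{document}
\begin{abstract}
    We give a formula, in homogeneous coordinates, for an orientation-preserving diffeomorphism between the smooth toric Fano fourfolds $X_{50}$ and~$X_{57}$.
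    This is an elementary proof of Choi's theorem, which settled the last case of cohomological rigidity for smooth toric Fano fourfolds.
\end{abstract}
\maketitle

\section{Introduction}

A class of closed smooth manifolds is \emph{cohomologically rigid} if its members are determined up to diffeomorphism by their graded integral cohomology rings.
Masuda and Suh~\cite{Masuda-Suh2008} asked whether this holds for \emph{toric manifolds}, that is, for smooth complete toric varieties.
Fu--Gong--Ivanov--Li~\cite{Fu-Gong-Ivanov-Li2026} recently found counterexamples in every complex dimension at least four.
Several natural subclasses are nevertheless rigid, among them the Bott manifolds~\cite{Choi-Hwang-Jang2025}.

The toric manifolds with ample anticanonical bundle, called smooth toric \emph{Fano} varieties, form a subclass that is finite in each dimension.
By the work of Batyrev and Sato~\cite{Batyrev1999,Sato2000}, there are $124$ of them in complex dimension four.
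Higashitani--Kurimoto--Masuda~\cite{Higashitani-Kurimoto-Masuda2022} showed that two of these fourfolds with isomorphic cohomology rings are diffeomorphic, with one possible exception: the pair $X_{50}$, $X_{57}$, named after their ID numbers.
They asked whether this pair is diffeomorphic as well~\cite[Question~5.1]{Higashitani-Kurimoto-Masuda2022}.

Choi~\cite{Choi2026} answered the question affirmatively.
His proof presents the two fourfolds as flips of Bott manifolds, and obtains a diffeomorphism between the latter from the strong rigidity theorem of~\cite{Choi-Hwang-Jang2025}.
This diffeomorphism is then adjusted near the flipping curve by means of isotopy theorems for embeddings and tubular neighborhoods, together with obstruction theory.
We reprove his theorem by writing down a map.

\begin{theorem}\label{thm:main}
    There is an orientation-preserving real-analytic diffeomorphism $F\colon X_{50}\to X_{57}$.
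\end{theorem}

As in~\cite{Choi2026}, the result of~\cite{Higashitani-Kurimoto-Masuda2022} quoted above then gives the following.

\begin{corollary}
    The class of smooth toric Fano fourfolds is cohomologically rigid.
\end{corollary}

The map $F$ is given by~\eqref{eq:Phi}, and the only result used in the proof of Theorem~\ref{thm:main} is the description of a toric manifold as a quotient.
The closest precedent for the formula is Ishida's explicit diffeomorphism of a Hirzebruch surface~\cite[Section~3]{Ishida2021}, of which the quaternionic part of~\eqref{eq:Phi} is a homogenized version.
The matrix in~\eqref{eq:Phi} makes explicit a bundle isomorphism of the kind used by Choi and Masuda~\cite[Section~3]{Choi-Masuda2012}.
Constructing maps of quotients from equivariant maps upstairs is also a known method; see, for example, Hasui~\cite{Hasui2017}.
What we add is a form of these maps that is defined directly on the homogeneous coordinates of the Fano fourfolds, so that no isotopy or gluing is needed.

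\section{The homogeneous coordinates}\label{sec:coordinates}

We take the fans from \cite[Table~27]{Higashitani-Kurimoto-Masuda2022}, with the labeling and lattice basis of \cite[Section~2]{Choi2026}.
The primitive ray generators are $v_k=e_k$ for $1\leq k\leq 4$ and
$$
    v_5=-e_1+e_2+e_3-e_4,\qquad v_6=-e_2+e_4,\qquad v_8=-e_4,
$$
with $v_7=-e_3+e_4$ for $X_{50}$ and $v_7=-e_3$ for $X_{57}$.
In both cases the minimal nonfaces are
$$
    37,\quad 157,\quad 26,\quad 48,\quad 145,\quad 156,\quad 238,
$$
where $37$ stands for $\{3,7\}$, and so on.

We recall the quotient construction; see \cite[Theorem~2.1]{Cox1995} and \cite[Sections~5.1--5.2]{Cox-Little-Schenck2011}.
Let $X$ be a toric manifold with primitive ray generators $v_1,\ldots,v_r\in\Z^d$.
Let $U\subset\C^r$ be the set of points $z$ such that $(z_k)_{k\in I}\neq0$ for every minimal nonface~$I$, and let $G\subset(\C^\ast)^r$ be the subgroup defined by $\prod_k t_k^{\langle e_p,v_k\rangle}=1$ for $1\leq p\leq d$.
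Then $G$ acts freely on $U$ by coordinatewise multiplication, $X=U/G$, and $U\to X$ is a holomorphic principal $G$-bundle.
For each maximal cone, setting $z_k=1$ for all rays outside that cone gives a holomorphic chart $\C^d\hookrightarrow X$.

In our case $r=8$.
We combine $z_1$ and $z_5$ into the quaternion
$$
    a\coloneqq z_1+z_5\bj\in\HH,
$$
where $\bj\lambda=\bar\lambda\bj$ for $\lambda\in\C$.
The two fourfolds have the same set $U\subset\C^8$, defined by
\begin{gather}
    (z_3,z_7)\neq0,\qquad (a,z_7)\neq0, \label{eq:Omega}\\
    (z_2,z_6)\neq0,\quad (z_4,z_8)\neq0,\quad (a,z_4)\neq0,\quad (a,z_6)\neq0,\quad (z_2,z_3,z_8)\neq0. \label{eq:U}
\end{gather}
Thus $X_i=U/G_i$ for $i\in\{50,57\}$, where $G_i\subset(\C^\ast)^8$ is defined by
\begin{equation}\label{eq:G}
    t_1=t_5,\qquad t_2t_5=t_6,\qquad t_3t_5=t_7,
\end{equation}
and one more equation, namely
$$
    t_4t_6t_7=t_5t_8 \quad\text{for }G_{50},\qquad t_4t_6=t_5t_8 \quad\text{for }G_{57}.
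$$
An element $t\in G_i$ acts on $a$ by left multiplication by $t_5$.

\begin{proposition}\label{prop:theta}
    The map
    $$
        \theta(t)\coloneqq\bigl(t_1\bar t_7/t_7,\ t_2t_7,\ t_3,\ t_4,\ t_5\bar t_7/t_7,\ t_6\bar t_7,\ \bar t_7,\ t_8\bigr)
    $$
    is a group isomorphism from $G_{50}$ onto $G_{57}$.
\end{proposition}
\begin{proof}
    The formula defines an automorphism of $(\C^\ast)^8$, since from $s=\theta(t)$ one recovers first $t_7$ and then the other coordinates of $t$.
    We have
    $$
        \frac{s_1}{s_5}=\frac{t_1}{t_5},\qquad
        \frac{s_2s_5}{s_6}=\frac{t_2t_5}{t_6},\qquad
        \frac{s_3s_5}{s_7}=\frac{t_3t_5}{t_7},\qquad
        \frac{s_4s_6}{s_5s_8}=\frac{t_4t_6t_7}{t_5t_8}.
    $$
    Hence $s\in G_{57}$ if and only if $t\in G_{50}$.
\end{proof}

\section{Construction of the diffeomorphism}\label{sec:construction}

Let $\Omega\subset\C^8$ be the open set defined by~\eqref{eq:Omega} alone, and put
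$$
    q\coloneqq \bar z_7^{\,2}+|a|^2\bar z_3^{\,2}\,\bj\in\HH,
    \qquad
    M\coloneqq\begin{pmatrix} z_7 & z_3\\ -|a|^2\bar z_3 & \bar z_7\end{pmatrix}.
$$
At a point of $\Omega$ with $z_7=0$, both $a$ and $z_3$ are nonzero.
Therefore
$$
    |q|^2=|z_7|^4+|a|^4|z_3|^4>0
    \quad\text{and}\quad
    \det M=|z_7|^2+|a|^2|z_3|^2>0
$$
throughout $\Omega$.
We define a real-analytic map $\Phi\colon\Omega\to\C^8$, $z\mapsto z'$, by
\begin{equation}\label{eq:Phi}
    a'=\frac{q}{|q|}\,a,\qquad
    \begin{pmatrix} z_2'\\ z_6'\end{pmatrix}=M\begin{pmatrix} z_2\\ z_6\end{pmatrix},\qquad
    z_7'=\bar z_7,\qquad
    z_k'=z_k\quad(k=3,4,8).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    First, we show that $\Phi$ restricts to a diffeomorphism of $U$.
    Since $|a'|=|a|$, $z_3'=z_3$, and $z_7'=\bar z_7$, the map $\Phi$ sends $\Omega$ into itself.
    The same three equalities express $q$ and $M$ as real-analytic functions of $z'\in\Omega$.
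    Solving~\eqref{eq:Phi} for $z$, by applying $\bar q/|q|$ to $a'$ and $M^{-1}$ to $(z_2',z_6')$, thus gives a real-analytic inverse of $\Phi\colon\Omega\to\Omega$.

    Each condition in~\eqref{eq:U} holds at $z\in\Omega$ if and only if it holds at $z'$.
    For the first three conditions, this is because $M$ is invertible and $|a|$, $z_4$, and $z_8$ are unchanged.
    For the fourth, note that if $a=0$, then $z_7\neq0$ and $z_6'=\bar z_7z_6$.
    For the fifth, note that if $z_3=0$, then $z_7\neq0$ and $z_2'=z_7z_2$.
    Hence $\Phi(U)=U$.

    Next, we show that
    \begin{equation}\label{eq:equivariance}
        \Phi(t\cdot z)=\theta(t)\cdot\Phi(z)\qquad\text{for all }t\in G_{50}\text{ and }z\in U.
    \end{equation}
    This is clear for the coordinates $z_3'$, $z_4'$, $z_7'$, and $z_8'$.
    When $z$ is replaced by $t\cdot z$, each summand on the left below is multiplied, from the left, by the corresponding scalar on the right.
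    In each row the two scalars agree by~\eqref{eq:G}:
    \begin{align*}
        z_2'&=z_7z_2+z_3z_6, & t_7t_2&=t_3t_6,\\
        z_6'&=\bar z_7z_6-|a|^2\bar z_3z_2, & \bar t_7t_6&=|t_5|^2\,\bar t_3t_2,\\
        qa&=\bar z_7^{\,2}a+|a|^2\bar z_3^{\,2}\,\bj a, & \bar t_7^{\,2}t_5&=|t_5|^2\,\bar t_3^{\,2}\,\bar t_5.
    \end{align*}
    Moreover, $|q|$ is multiplied by $|t_7|^2$, because $|t_3t_5|=|t_7|$.
    So $z_2'$, $z_6'$, and $a'$ are multiplied by $t_2t_7$, $t_6\bar t_7$, and $t_5\bar t_7/t_7$, respectively, which proves~\eqref{eq:equivariance}.

    By~\eqref{eq:equivariance} and Proposition~\ref{prop:theta}, $\Phi$ induces a bijection
    $$
        F\colon X_{50}=U/G_{50}\longrightarrow U/G_{57}=X_{57}.
    $$
    The quotient maps have holomorphic local sections, so $F$ and $F^{-1}$ are real-analytic.

    Finally, we check the orientation.
    On both fourfolds, use the chart $z_5=z_6=z_7=z_8=1$ of the cone $1234$, with coordinates $w=(z_1,z_2,z_3,z_4)$.
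    Near $w=0$ we have $q=1+O(|w|^2)$ and $z_6'=1+O(|w|^2)$, so
    $$
        \Phi(z_1,z_2,z_3,z_4,1,1,1,1)=(z_1,\,z_2+z_3,\,z_3,\,z_4,\,1,1,1,1)+O(|w|^2).
    $$
    Hence the differential of $F$ at $w=0$ is the complex-linear map $w\mapsto(z_1,z_2+z_3,z_3,z_4)$.
    As $X_{50}$ is connected, $F$ preserves the complex orientations.
\end{proof}

\begin{remark}
    On the locus $|a|=|z_3|^2+|z_7|^2=1$, the assignment $(a,z_3,z_7)\mapsto(a',z_3,\bar z_7)$ is Ishida's map~\cite[Section~3]{Ishida2021} for the surface $\CP^2\#\overline{\CP^2}$.
    The matrix $M$ lifts it to the $\CP^1$-bundle with fiber coordinates $(z_2,z_6)$.
    The factors $|a|^2$ in $q$ and $M$ serve two purposes.
    They give equivariance under the whole group $G_{50}$ rather than only its compact part, and they make $M$ triangular along $a=0$.
    Since $M$ is also triangular along $z_3=0$, the map respects both $\{a=0\}$ and $\{z_2=z_3=z_8=0\}$, which are the two centers of the flip in~\cite{Choi2026}.
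\end{remark}

\section{Diffeomorphisms in higher dimensions}

The computation in Section~\ref{sec:construction} is unaffected if $a$, $z_4$, and $z_8$ are vectors.
This gives diffeomorphic pairs in every complex dimension at least four.

Fix positive integers $\ell$, $m$, and $n$.
Let $U(\ell,m,n)$ be the set of tuples
$$
    a\in\HH^\ell=\C^{2\ell},\qquad z_4\in\C^m,\qquad z_8\in\C^n,\qquad z_2,z_3,z_6,z_7\in\C
$$
satisfying \eqref{eq:Omega} and~\eqref{eq:U}.
The group $G_i$ acts on $a$ by the scalar $t_5$ and on each $z_k$ by the scalar $t_k$.
The quotient $X_i(\ell,m,n)\coloneqq U(\ell,m,n)/G_i$ is the toric manifold of complex dimension $2\ell+m+n$ obtained from $X_i$ by repeating homogeneous coordinates, that is, by the simplicial wedge construction~\cite{Ewald1986,Bahri-Bendersky-Cohen-Gitler2015}.

\begin{theorem}
    Formula~\eqref{eq:Phi} induces an orientation-preserving real-analytic diffeomorphism $X_{50}(\ell,m,n)\to X_{57}(\ell,m,n)$.
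\end{theorem}
\begin{proof}
    Read $|a|$ as the Euclidean norm and $qa$ as left scalar multiplication on~$\HH^\ell$.
    Then $|qa|=|q||a|$ still holds, and the proof of Theorem~\ref{thm:main} applies line by line.
    For the orientation, use a chart in which $z_6$, $z_7$, one complex coordinate of $a$, and one coordinate of $z_8$ are equal to $1$.
\end{proof}

\begin{remark}
    The induced map on cohomology can be read off from $\theta$.
    Let $x_k$ be the first Chern class of the line bundle associated with the character $t\mapsto t_k$ of $G_i$.
    By~\eqref{eq:equivariance}, this bundle on $X_{57}$ pulls back to the bundle on $X_{50}$ associated with the $k$th component of $\theta$.
    Conjugating a line bundle changes the sign of its first Chern class, so
    $$
        F^\ast x_5=x_5-2x_7,\qquad F^\ast x_6=x_6-x_7,\qquad F^\ast x_7=-x_7,\qquad F^\ast x_8=x_8.
    $$
\end{remark}

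\end{document}
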